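\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\Oh{\mathcal O}
\newcommand\Z{\mathbb Z}
\newcommand\wD{\widetilde D}
\newcommand\fp{\mathfrak p}
\newcommand\iso{\cong}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Type II Unprojection without Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Papadakis's theorem that the generic type II
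unprojection is Gorenstein. It uses neither the equations of the
unprojection nor a grading.
\end{abstract}

\section{Introduction}

Unprojection, in the sense of M. Reid \cite{Ki}, starts from a Gorenstein
ring $\Oh_X$ and a divisor $D\subset X$, and builds a new ring by adjoining
rational functions with a pole along $D$. The basic problem is to decide
whether the new ring is again Gorenstein.

For Gorenstein $D$ this is the theorem of A. Kustin and M. Miller \cite{KM},
in the form given to it by S. Papadakis and Reid \cite{PR}. In an unprojection
of type II the divisor is not normal, but its normalisation $\wD$ is an affine
space. Papadakis proved that the generic type II unprojection
$R=\Oh_X[I_D^{-1}]$ is Gorenstein (\cite{P1} Theorem~2.15), and later placed
the construction in a general framework \cite{P2}. His proof is the only one
known to us. It first finds the linear and quadratic equations of $R$, and uses
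the grading to pass to the quotient of $R$ by one of the new generators. This
quotient is identified with the dualising module of an auxiliary subscheme
$N\subset X$. One then has to determine the codimension of $N$, the depth of
$\omega_N$ and, by a diagram chase, the cokernel of a map $\Oh_N\to\omega_N$.

Our aim is to replace these steps by one exact sequence. Let $s\in I_D^{-1}$
have residue $1$ on $\wD$, and let an indeterminate $T$ act on $R$ as $s$.
In Proposition~\ref{prop!sequence} we show that
\[
   0\to \Oh_X[T]\xrightarrow{\ T-s\ } I_D^{-1}[T]\to R\to 0
\]
is exact. Thus $R$ is a finite module over the Gorenstein ring $\Oh_X[T]$,
and duality applies to $R$ itself. In Theorem~\ref{thm!main} we read off from
the sequence that the first Ext module of $R$ is $R$ and that the higher ones
vanish, which means that $R$ is Gorenstein.

Several ingredients come from the earlier work, although we prove all of them
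here. Lemmas~\ref{lem!D} and~\ref{lem!adj} are the starting point of
\cite{P1}, and go back to \cite{Ki} Section~9.5 and \cite{PR} Section~2.10.
The use of pole orders follows \cite{PR} Remark~1.3 and \cite{P1} Section~2.2;
in particular, Lemma~\ref{lem!product} is a coordinate free form of \cite{P1}
Lemma~2.5. Our use of multiplication by $T-s$ to compare the duals of two
ideals is modelled on the use of $s$ in Step~3 of the proof of \cite{PR}
Theorem~1.5 and in \cite{P1} Proposition~2.10. What we add is the sequence over
$\Oh_X[T]$ and the resulting direct calculation of the dualising module of $R$.

Section~\ref{sec!generic} contains the whole proof. In Section~\ref{sec!appl}
we recover the equations of $R$ and extend the theorem to other divisors.
Section~\ref{sec!final} has some closing comments.

\section{Generic type II unprojection}\label{sec!generic}

\subsection{The unprojection ring}

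Let $k\ge1$ and $n\ge2$, and let $\Oh_{amb}=\Z[a_{ij},z,w]$ be a polynomial
ring, where $1\le i\le k+1$, $1\le j\le n$, and $w$ stands for a finite set of
further variables. We define $a_{ij}$ for all $i\ge1$ by the rule
$a_{i+k+1,j}=za_{ij}$. Let $I_D$ be the ideal of $2\times2$ minors of the
matrix with columns
\[
   \begin{pmatrix} a_{i+1,j}\\ a_{ij}\end{pmatrix},
   \qquad 1\le i\le k+1,\quad 1\le j\le n.
\]
Put $\Oh_D=\Oh_{amb}/I_D$ and $\Oh_{\wD}=\Z[x_1,\dots,x_n,t,w]$. The
substitution
\[
   a_{ij}\mapsto x_jt^{i-1},\qquad z\mapsto t^{k+1}
\]
respects the above rule and kills the minors, so it defines a homomorphism of
$\Z[w]$-algebras $\Oh_D\to\Oh_{\wD}$.

\begin{lemma}\label{lem!D}
The homomorphism $\Oh_D\to\Oh_{\wD}$ is injective and finite, and its image
contains the ideal $(x_1,\dots,x_n)$ of $\Oh_{\wD}$.
\end{lemma}

\begin{proof}
Multiplying the minors by powers of $z$ gives
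$a_{ij}a_{l+1,m}=a_{i+1,j}a_{lm}$ in $\Oh_D$ for all $i,l\ge1$. Hence $\Oh_D$
is spanned over $\Z[w]$ by the powers $z^e$ and the products
$a_{i,j_1}a_{1,j_2}\cdots a_{1,j_r}$ with $i,r\ge1$ and $j_1\le\dots\le j_r$.
Their images $t^{(k+1)e}$ and $t^{i-1}x_{j_1}\cdots x_{j_r}$ are distinct
monomials. This proves injectivity and the last assertion. The elements
$1,t,\dots,t^k$ generate $\Oh_{\wD}$ as an $\Oh_D$-module.
\end{proof}

In particular $I_D$ is prime, of codimension $n(k+1)+1-(n+1)=nk$. Fix a prime
ideal $I_X\subset I_D$ of $\Oh_{amb}$, of codimension $nk-1$, such that
$\Oh_X=\Oh_{amb}/I_X$ is normal and Gorenstein. These are the hypotheses of
\cite{P1}, except that $I_X$ need not be homogeneous. From now on $I_D$ denotes
the image of $I_D$ in $\Oh_X$, a prime of codimension one, and $K(X)$ is the
fraction field of $\Oh_X$.

For a nonzero ideal $J$ of a domain $P$ with fraction field $F$, we write
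$J^{-1}=\{f\in F: fJ\subset P\}$.

\begin{defn}[\cite{P1} Definition~2.2]
Put $L=I_D^{-1}$. The subring $R=\Oh_X[L]$ of $K(X)$ is called the generic
type II unprojection.
\end{defn}

\begin{rem}\label{rem!facts}
We use three standard facts about a Gorenstein domain $P$ of finite Krull
dimension.
\begin{enumerate}
\item[a)] If $M$ is a finite $P$-module, then $\Ext^i_P(M,P)=0$ for
$i<\codim\Ann M$ (\cite{BH} Proposition~1.2.10 and Corollary~2.1.4).

\item[b)] Let $P\to S$ be a finite homomorphism to a domain, with kernel of
codimension one. Then $S$ is Gorenstein if and only if $\Ext^1_P(S,P)$ is an
invertible $S$-module and $\Ext^i_P(S,P)=0$ for all $i\ge2$. This is duality
for a finite morphism (\cite{H} Chapter~V, 2.4, 3.1 and 9.1; compare \cite{BH}
Theorem~3.3.7).

\item[c)] If a nonzero ideal $J$ annihilates a $P$-module $M$, then, naturally
in $M$,
\[
   \Ext^1_P(M,P)\iso\Hom_P(M,J^{-1}/P).
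\]
Indeed, a nonzero element of $J$ acts bijectively on the fraction field $F$, so
all $\Ext^i_P(M,F)$ vanish and $\Ext^1_P(M,P)\iso\Hom_P(M,F/P)$. The elements
of $F/P$ annihilated by $J$ are those of $J^{-1}/P$.
\end{enumerate}
\end{rem}

\begin{lemma}[Adjunction]\label{lem!adj}
There is an exact sequence of $\Oh_X$-modules
\[
   0\to\Oh_X\to L\xrightarrow{\ \res\ }\Oh_{\wD}\to0
\]
whose first map is the inclusion. Moreover, $\Ext^i_{\Oh_X}(L,\Oh_X)=0$ for
$i\ge2$.
\end{lemma}

\begin{proof}
Let $\fp_1,\fp_2\subset\Oh_X$ be the preimages of the primes $(x_1)$ and
$(x_1,x_2)$ of $\Oh_{\wD}$. The elements $a_{11},a_{12}$ show that the chain
$0\subset I_D\subset\fp_1\subset\fp_2$ is strict, so $\codim\fp_2\ge3$. By
Lemma~\ref{lem!D}, $\fp_2$ annihilates $\Oh_{\wD}/\Oh_D$. Hence
$\Ext^i_{\Oh_X}(\Oh_{\wD}/\Oh_D,\Oh_X)=0$ for $i\le2$, by
Remark~\ref{rem!facts}~a). We obtain
\[
   L/\Oh_X\iso\Ext^1_{\Oh_X}(\Oh_D,\Oh_X)
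          \iso\Ext^1_{\Oh_X}(\Oh_{\wD},\Oh_X)\iso\Oh_{\wD}.
\]
The first isomorphism is c), and the second comes from the vanishing just
proved. The third is b), since the polynomial ring $\Oh_{\wD}$ is Gorenstein
and its invertible modules are free. This gives the sequence. By b) we also
have $\Ext^i_{\Oh_X}(\Oh_{\wD},\Oh_X)=0$ for $i\ge2$, and the sequence then
gives the same vanishing for $L$.
\end{proof}

\subsection{The unprojection ring as a module}

Let $\val_D$ be the valuation of the discrete valuation ring $(\Oh_X)_{I_D}$,
with $\val_D(0)=+\infty$.

\begin{lemma}\label{lem!val}
An element $f\in R$ lies in $\Oh_X$ if and only if $\val_D(f)\ge0$. It lies in
$L$ if and only if $\val_D(f)\ge-1$.
\end{lemma}

\begin{proof}
Let $\fp\ne I_D$ be a prime of $\Oh_X$ of codimension one, and choose
$c\in I_D\setminus\fp$. Then $L\subset c^{-1}\Oh_X$, so $R\subset(\Oh_X)_\fp$.
Being normal, $\Oh_X$ is the intersection of its localisations at primes of
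codimension one, and the first assertion follows. For the second, apply the
first to the elements of $fI_D$, noting that the minimum of $\val_D$ on $I_D$
is $1$.
\end{proof}

Fix $s\in L$ with $\res(s)=1$. As $s\notin\Oh_X$, we have $\val_D(s)=-1$.

\begin{lemma}\label{lem!product}
If $f,g,h\in L$ and $\res(h)=\res(f)\res(g)$, then $fg-sh\in L$.
\end{lemma}

\begin{proof}
Put $a=a_{11}$. By Lemma~\ref{lem!D}, some $b\in\Oh_X$ maps to
$x_1\res(f)\in\Oh_{\wD}$. Then $af-bs$ and $ah-bg$ have residue zero, so they
lie in $\Oh_X$. Therefore
\[
   a(fg-sh)=(af-bs)g-(ah-bg)s\in L.
\]
Since $\val_D(a)=0$, Lemma~\ref{lem!val} gives $fg-sh\in L$.
\end{proof}

Let $P=\Oh_X[T]$ be the polynomial ring in one variable, and make $R$ a
$P$-algebra by $T\mapsto s$. We write $L[T]=L\otimes_{\Oh_X}P$ for the
$P$-module of polynomials with coefficients in $L$, and $\ev$ for evaluation at
$T=s$.

\begin{prop}\label{prop!sequence}
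The sequence of $P$-modules
\begin{equation}\label{eq!main}
   0\to P\xrightarrow{\ T-s\ }L[T]\xrightarrow{\ \ev\ }R\to0
\end{equation}
is exact.
\end{prop}

\begin{proof}
The first map is injective, and the composite is zero. Since $\res$ is
surjective, Lemma~\ref{lem!product} gives $L\cdot L\subset L+sL$. So the image
$\sum_{i\ge0}s^iL$ of $\ev$ is a ring containing $L$, and hence is $R$.

Suppose that $u=\sum u_iT^i\in L[T]$ vanishes at $s$. Division in $R[T]$ gives
$u=(T-s)\sum r_iT^i$ with $r_i\in R$. Thus
\[
   sr_i=r_{i-1}-u_i,\qquad\text{where } r_{-1}=0.
\]
If $r_{i-1}\in\Oh_X$, then $sr_i\in L$, so $\val_D(r_i)\ge0$, and $r_i\in\Oh_X$
by Lemma~\ref{lem!val}. By induction, $u\in(T-s)P$.
\end{proof}

\subsection{The theorem}

\begin{theorem}[Papadakis]\label{thm!main}
The generic type II unprojection $R=\Oh_X[I_D^{-1}]$ is a Gorenstein ring.
\end{theorem}

\begin{proof}
The polynomial ring $P$ is Gorenstein, and $R$ is finite over $P$ by
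\eqref{eq!main}. The kernel of $P\to R$ is the contraction of the prime $(T-s)$
of $K(X)[T]$, so it has codimension one. We check the two conditions of
Remark~\ref{rem!facts}~b).

For $i\ge2$, the sequence \eqref{eq!main}, flat base change and
Lemma~\ref{lem!adj} give
\[
   \Ext^i_P(R,P)\iso\Ext^i_P(L[T],P)
      \iso\Ext^i_{\Oh_X}(L,\Oh_X)\otimes_{\Oh_X}P=0.
\]

For $i=1$, put $J=(T-s)I_DP$. As $sI_D\subset\Oh_X$, this is a nonzero ideal of
$P$, and it annihilates $R$. An element of $(I_DP)^{-1}$ lies in $K(X)[T]$, and
looking at its coefficients we find $(I_DP)^{-1}=L[T]$. Hence
$J^{-1}=(T-s)^{-1}L[T]$, and \eqref{eq!main} gives
\[
   J^{-1}/P\iso L[T]/(T-s)P\iso R.
\]
By Remark~\ref{rem!facts}~c),
\[
   \Ext^1_P(R,P)\iso\Hom_P(R,J^{-1}/P)\iso\Hom_P(R,R)=R.
\]
The last equality holds because $\Oh_X\subset R\subset K(X)$, so that every
$\Oh_X$-linear map $R\to R$ is multiplication by its value at $1$. The two
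isomorphisms are natural in the first variable, and hence $R$-linear. Therefore
$R$ is Gorenstein.
\end{proof}

\section{Applications}\label{sec!appl}

\subsection{The equations}

The equations of $R$ were not needed above, but they follow quickly from
\eqref{eq!main}. Choose $s_0=s,s_1,\dots,s_k\in L$ with $\res(s_i)=t^i$.
Together with $1$ they generate $L$, so $T_i\mapsto s_i$ defines a surjection
$\phi\colon\Oh_X[T_0,\dots,T_k]\to R$. By Lemma~\ref{lem!product}, for
$1\le i\le j\le k$ the kernel of $\phi$ contains a polynomial
\[
   g_{ij}=\begin{cases}
      T_iT_j-T_0T_{i+j}+l_{ij} & \text{if } i+j\le k,\\
      T_iT_j-zT_0T_{i+j-k-1}+l_{ij} & \text{if } i+j>k,
   \end{cases}
\]
with $l_{ij}$ of degree at most one in $T_0,\dots,T_k$.

\begin{cor}[cf.\ \cite{P1} Proposition~2.6]
The ideal $\ker\phi$ is generated by the $g_{ij}$ together with its elements of
degree at most one.
\end{cor}

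\begin{proof}
Let $R'$ be the quotient of $\Oh_X[T_0,\dots,T_k]$ by these elements. The
relations of degree at most one ensure that $1\mapsto1$, $s_i\mapsto T_i$
defines an $\Oh_X$-linear map $L\to R'$. Extend it to $L[T]$ by $T\mapsto T_0$.
The extended map kills $(T-s)P$, and it is surjective because the $g_{ij}$ make
its image a ring. Its composite with $R'\to R$ is $\ev$, so $R'\to R$ is an
isomorphism by Proposition~\ref{prop!sequence}.
\end{proof}

\subsection{Other divisors}

The proof of Theorem~\ref{thm!main} uses very little about $D$.

\begin{theorem}\label{thm!general}
Let $\Oh_X$ be a normal Gorenstein domain, $I_D$ a prime of codimension one, and
$\Oh_{\wD}$ a Gorenstein domain which is a finite extension of
$\Oh_D=\Oh_X/I_D$. Assume that the $\Oh_X$-module $\Oh_{\wD}/\Oh_D$ is zero or
has annihilator of codimension at least three. Then $\Oh_X[I_D^{-1}]$ is
Gorenstein.
\end{theorem}

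\begin{proof}
The construction commutes with localisation, and gives back $\Oh_X$ away from
$D$. So we may assume that $\Oh_X$ is local. Then $\Oh_{\wD}$ is semilocal, and
its invertible modules are free. In Lemma~\ref{lem!adj}, use the annihilator of
$\Oh_{\wD}/\Oh_D$ in place of $\fp_2$. In Lemma~\ref{lem!product}, take for $a$
an element of this annihilator outside $I_D$, and for $b$ a lift of $a\res(f)$.
The rest of the proof is unchanged.
\end{proof}

\section{Final remarks and questions}\label{sec!final}

\begin{rem}
The function $T-s$ on $X\times\mathbb A^1$ has its zeros along the graph of $s$
and its poles along $D\times\mathbb A^1$. In these terms, \eqref{eq!main} is the
adjunction sequence of the graph, and it says that the dualising module of
$\Oh_X[s]$ is the ring $R$. Setting $T=0$ gives $R/sR\iso L/s\Oh_X$, which is
the first isomorphism of \cite{P1} Proposition~2.10.
\end{rem}

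\begin{rem}
When $\wD$ is the normalisation of $D$, the situation of
Theorem~\ref{thm!general} is that of \cite{PR} Section~2.10, where the
normalisation of $\Oh_X[s]$ is expected to be Gorenstein. We have shown that
$R$ is a Gorenstein ring, finite and birational over $\Oh_X[s]$. The normality
of $R$ is not treated here.
\end{rem}

\begin{rem}
Starting from free resolutions of $\Oh_X$ and $\Oh_{\wD}$ over $\Oh_{amb}$, the
sequence of Lemma~\ref{lem!adj} gives one of $L$, and a mapping cone for
\eqref{eq!main} then gives one of $R$ over $\Oh_{amb}[T]$. Can this be used to
describe a resolution over $\Oh_{amb}[T_0,\dots,T_k]$, as asked for in \cite{P1}
Remark~5.2?
\end{rem}

\end{document}
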